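\documentclass{amsart}
\usepackage[margin=95pt]{geometry}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\Norm}{Norm}
\DeclareMathOperator{\ord}{ord}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\gn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{comp}{Computation}
\renewcommand{\thecomp}{\Alph{comp}}

\begin{document}

\title[A direct bound for the exponent]
{Differences between perfect powers : a direct bound for the exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
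Bennett and Siksek found all coprime solutions of $x^2+q^\alpha=y^n$ with $q<100$ prime and $n\ge 3$. In the hardest case, where $y$ is even, they bound $n$ by about $10^9$, using four estimates for linear forms in logarithms. We replace this part of their proof by a single determinant, estimated by hand. For every odd prime $q$, we show that a prime exponent in this case satisfies $n<5000\,h\sqrt q$, where $h$ is the class number of $\Q(\sqrt{-q})$. The pairs $(q,n)$ left to a computer drop from about $2\times 10^8$ to about $8\times 10^4$. The results of the finite machine calculations that remain are quoted from Bennett and Siksek.
\end{abstract}
\maketitle

%------------------------------
\section{Introduction}
%------------------------------

For positive $D$, the difficulty of the {\it Lebesgue--Nagell} equation
\begin{equation}\label{eqn:LN}
x^2+D=y^n
\end{equation}
depends sharply on the parity of $y$. When $y$ is odd, a coprime solution usually produces a term of a Lucas sequence with no primitive divisor, and such terms were classified by Bilu, Hanrot and Voutier \cite{BHV}. When $y$ is even, that argument fails. Bugeaud, Mignotte and Siksek \cite{BMS} solved \eqref{eqn:LN} for $1\le D\le 100$ by bounding $n$ through linear forms in three logarithms, and then sieving out the smaller exponents one at a time. Bennett and Siksek \cite{BS2, BS} extended this strategy to unknown $D$ with prescribed prime factors. Our subject is their main theorem on the equation
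\begin{equation}\label{eqn:main}
x^2+q^\alpha=y^n,\qquad \text{$x$, $y$, $\alpha$, $n$ positive integers},\quad q\nmid x,\quad n\ge 3 .
\end{equation}

\begin{thm}[Bennett and Siksek]\label{thm:main}
For primes $q<100$, every solution of \eqref{eqn:main} appears in Table~\ref{table:sols}.
\end{thm}

\begin{table}[h]
\caption{The solutions of \eqref{eqn:main} for primes $q<100$.}\label{table:sols}
\begin{tabular}{|c|l|}
\hline
$n$ & $(q,\alpha,y)$\\
\hline\hline
$3$ & $(2,1,3)$, $(2,2,5)$, $(3,4,13)$, $(3,5,7)$, $(7,1,2)$, $(7,1,32)$,\\
 & $(7,2,65)$, $(7,3,8)$, $(11,1,3)$, $(11,1,15)$, $(11,2,5)$, $(11,3,443)$,\\
 & $(13,1,17)$, $(19,1,7)$, $(23,1,3)$, $(23,3,71)$, $(47,1,6)$, $(47,1,12)$,\\
 & $(47,1,63)$, $(47,2,17)$, $(47,3,74)$, $(53,1,9)$, $(53,1,29)$, $(61,1,5)$,\\
 & $(67,1,23)$, $(71,1,8)$, $(79,1,20)$, $(83,1,27)$, $(89,1,5)$, $(97,2,12545)$\\
\hline
$4$ & $(2,5,3)$, $(7,1,2)$, $(7,2,5)$, $(17,1,3)$, $(23,3,78)$,\\
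 & $(31,1,4)$, $(41,2,29)$, $(71,1,6)$, $(97,1,7)$\\
\hline
$5$ & $(7,1,2)$, $(7,1,8)$, $(19,1,55)$, $(23,1,2)$, $(31,1,2)$, $(41,2,5)$, $(47,1,3)$\\
\hline
$6$ & $(53,1,3)$\\
\hline
$7$ & $(7,1,2)$, $(29,2,5)$, $(47,1,2)$, $(71,1,3)$, $(79,1,2)$\\
\hline
$8$ & $(31,1,2)$\\
\hline
$9$ & $(7,3,2)$, $(71,1,2)$, $(83,1,3)$\\
\hline
$11$ & $(23,1,2)$\\
\hline
$15$ & $(7,1,2)$\\
\hline
\end{tabular}
\end{table}

The central difficulty is to bound $n$ when $y$ is even. In \cite[Section 15]{BS}, a Frey--Hellegouarch curve first supplies a lower bound for $y$. Then $\alpha$ is controlled by the $q$-adic estimate of Bugeaud and Laurent \cite{BL}, and $n$ by Matveev's theorem \cite{Mat}. The resulting bound is lowered by three or four numerical applications, for each $q$, of Mignotte's theorem on three logarithms \cite{Mig}, whose degenerate cases need Laurent's theorem on two \cite{Lau}. We prove the following with none of these tools, and with no computer.

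\begin{thm}\label{thm:bound}
Let $q$ be an odd prime, and let $h$ be the class number of $\Q(\sqrt{-q})$. If \eqref{eqn:main} has a solution with $y$ even and $n$ prime, then
\[
n<5000\,h\sqrt q .
\]
\end{thm}

Six primes $q<100$ allow $y$ to be even. Table~\ref{table:bounds} compares the two bounds for them. (Figures and section numbers from \cite{BS} refer to its arXiv version.) The earlier bounds leave about $2\times10^8$ pairs $(q,n)$, which took some $1670$ processor hours to eliminate. Ours leave about $8\times 10^4$.

\begin{table}[h]
\caption{Upper bounds for prime $n$ when $y$ is even.}\label{table:bounds}
\begin{tabular}{|c|c|c|c|}
\hline
$q$ & $h$ & Bound in \cite{BS} & Theorem~\ref{thm:bound}\\
\hline\hline
$7$ & $1$ & $1.43\times10^8$ & $13229$\\
$23$ & $3$ & $5.51\times10^8$ & $71938$\\
$31$ & $3$ & $2.49\times10^8$ & $83517$\\
$47$ & $5$ & $1.10\times10^9$ & $171392$\\
$71$ & $7$ & $1.18\times10^9$ & $294916$\\
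$79$ & $5$ & $1.13\times10^9$ & $222205$\\
\hline
\end{tabular}
\end{table}

Here is the idea. A solution gives a relation $\gamma_0^n=\beta u^b$ in $\Q(\sqrt{-q})$, where $\beta$ is fixed and $u$ is extremely close to $1$, either in $\C$ or $q$-adically. Thus $\gamma_0$ is close to an $n$-th root of $\beta$. In $\C$ we do not know which root, and this is the source of the third logarithm, $\pi i$, in earlier work. We pass instead to a bounded power $\gamma=\gamma_0^a$ that is near $1$ at both places. Its height may be large. However, the numbers $\gamma^ru^s$ have small height when $(r,s)$ is near the line $abr+ns=0$, and we build a determinant from these numbers alone. The product formula then gives a contradiction.

The ingredients have the following origins.
\begin{itemize}
\item The determinant is an interpolation determinant in the sense of Laurent, and its nonvanishing is the simplest case of the zero estimate of Laurent, Mignotte and Nesterenko \cite{LMN}. Such determinants were estimated $p$-adically in \cite{BL}, and at several primes at once by Bugeaud \cite{Bu}.
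\item The use of Dirichlet's theorem to reduce the number of logarithms goes back to Bombieri \cite{Bo}; see also Bilu and Bugeaud \cite{BB}.
\item Lombardo \cite{Lom} recently solved \eqref{eqn:LN} for $D\in\{-2,-3,-5\}$ with determinants adapted to the equation, estimated through Chebyshev polynomials. His quadratic fields are real, so the unknown root of unity does not arise.
\item The descents and sieves for fixed $n$ are those of \cite{BS}, which build on Kraus \cite{Kr} and on \cite{BMS}.
\end{itemize}

In one respect, our proof of Theorem~\ref{thm:main} is not independent of \cite{BS}. Once $n$ is bounded, finitely many machine calculations remain. We derive the reductions that lead to them and record their results as Computations~\ref{comp:3}--\ref{comp:large}. These results are taken from \cite{BS}. We have not rerun the calculations, and our only simplification of them is to shorten the range of the last. Theorem~\ref{thm:bound} uses nothing from \cite{BS}.

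The paper is arranged in the following way. Section~\ref{sec:small} deals with $n\in\{3,4\}$, and Section~\ref{sec:odd} with odd $y$. Section~\ref{sec:descent} carries out a descent for even $y$. The new material is in Section~\ref{sec:det}, which constructs the determinant, and Section~\ref{sec:upper}, which proves Theorem~\ref{thm:bound}. In Section~\ref{sec:sieve} we deduce Theorem~\ref{thm:main}.

%------------------------------
\section{First reductions and the exponents $n\in\{3,4\}$}\label{sec:small}
%------------------------------

By Cohn \cite{Cohn} and Le \cite{Le}, the solutions of \eqref{eqn:main} with $q=2$ are the three in Table~\ref{table:sols}. By B\'erczes and Pink \cite{BP}, all solutions with $q<100$ and $\alpha$ even are also in that table. We therefore take $q$ odd and $\alpha=2k+1$, and consider
\begin{equation}\label{eqn:odd}
x^2+q^{2k+1}=y^n,\qquad k\ge0,\quad y>0,\quad q\nmid x,
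\end{equation}
where $x$ may now have either sign. It is enough to treat $n=4$ and odd primes $n$. The other rows of Table~\ref{table:sols} then come from the entries in which $y$ is a perfect power.

\subsection{The case $n=3$}
If $\alpha=6j+c$ with $c\in\{1,3,5\}$, then $(y/q^{2j},x/q^{3j})$ is a point of $Y^2=X^3-q^c$ with coordinates in $\Z[1/q]$.

\begin{comp}[{\cite[Section 2]{BS}}]\label{comp:3}
For $q<100$, the $\Z[1/q]$-points of these elliptic curves give no solutions of \eqref{eqn:odd} outside Table~\ref{table:sols}.
\end{comp}

\subsection{The case $n=4$}
The coprime integers $y^2-|x|$ and $y^2+|x|$ have product $q^\alpha$, so $2y^2=q^\alpha+1$. By \cite[Theorem 1.1]{BenS}, if $m\ge4$ and $A^m+B^m=2C^2$ with $A$, $B$ coprime positive integers, then $A=B=1$. Hence $\alpha\in\{1,3\}$. If $\alpha=1$, then $q=2y^2-1\in\{7,17,31,71,97\}$. If $\alpha=3$, the odd number $q^2-q+1$ is not a square, and its greatest common divisor with $q+1$ divides $3$. So $(q^2-q+1)/3$ and $(q+1)/6$ are both squares. The second condition leaves $q\in\{5,23,53\}$, and the first then gives $q=23$ and $y=78$.

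%------------------------------
\section{Lucas sequences and the equation $x^2+q^{2k+1}=y^n$ with $y$ odd}\label{sec:odd}
%------------------------------

From now on, $M=\Q(\sqrt{-q})\subset\C$ has ring of integers $\OO_M$ and class number $h$.

Algebraic integers $\eta$, $\eta'$ form a \emph{Lucas pair} if their sum and product are coprime nonzero elements of $\Z$ and their quotient is not a root of unity. Put $L_m=(\eta^m-\eta'^m)/(\eta-\eta')$. A \emph{primitive divisor} of $L_m$ is a prime factor of $L_m$ not dividing $(\eta-\eta')^2L_1\cdots L_{m-1}$.

\begin{thm}[Bilu, Hanrot and Voutier \cite{BHV}]\label{thm:BHV}
If $L_m$ has no primitive divisor, then $m\le30$. If moreover $m\ge5$ is prime, then, up to sign and order, the pair is $(A\pm\sqrt B)/2$, with
\begin{itemize}
\item $m=5$ and $(A,B)=(1,5)$, $(1,-7)$, $(2,-40)$, $(1,-11)$, $(1,-15)$, $(12,-76)$ or $(12,-1364)$; or
\item $m=7$ and $(A,B)=(1,-7)$ or $(1,-19)$; or
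\item $m=13$ and $(A,B)=(1,-7)$.
\end{itemize}
\end{thm}

\begin{lem}\label{lem:lucas}
Let $\eta\in\OO_M$ be a nonunit coprime to $\overline\eta$. If $m\ge4$ and $\eta^m-\overline\eta^m$ divides $2q^k\sqrt{-q}$, then $(\eta,\overline\eta)$ is a Lucas pair for which $L_m$ has no primitive divisor.
\end{lem}
\begin{proof}
The trace and norm of $\eta$ are coprime, and $\eta/\overline\eta$ is not a unit, so we have a Lucas pair. The only possible prime factors of $L_m$ are $2$ and $q$, and $q$ divides $(\eta-\overline\eta)^2$. If the norm is even, every $L_j$ with $j\ge1$ is odd. If the norm is odd, one of $L_2$ and $L_3=L_2^2-\eta\overline\eta$ is even.
\end{proof}

Suppose that $y$ is odd in \eqref{eqn:odd} and that $n\ge5$ is prime. The numbers $x\pm q^k\sqrt{-q}$ are coprime, so $(x+q^k\sqrt{-q})\OO_M=\fA^n$ for an ideal $\fA$ of norm $y$.

\begin{lem}
If in addition $n\nmid h$, then the solution is $22434^2+19=55^5$.
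\end{lem}
\begin{proof}
The ideal $\fA$ is principal and all units are $n$-th powers, so $x+q^k\sqrt{-q}=\eta^n$ with $\eta\in\OO_M$. By Lemma~\ref{lem:lucas}, the pair $(\eta,\overline\eta)$ is listed in Theorem~\ref{thm:BHV}. As $\eta$ lies in $M$ and has odd norm, $(A,B)$ is $(1,-11)$, $(1,-19)$ or $(12,-76)$. In the first two cases $\eta$ has order $3$ in $(\OO_M/2\OO_M)^*$, so $\eta^n\notin\Z[\sqrt{-q}]$. The third case gives the stated solution.
\end{proof}

For $q<100$, the pairs with $n\mid h$ are $(q,n)=(47,5)$, $(71,7)$ and $(79,5)$. Fix integral ideals representing the ideal classes. For one of them, say $\fB$, the ideal $\fA\fB$ has a generator $\eta$. Then
\begin{equation}\label{eqn:TM}
x+q^k\sqrt{-q}=\mu\,\eta^n,
\end{equation}
where $\mu$ generates $\fB^{-n}$ and so lies in a known finite set. On writing $\eta$ in an integral basis and comparing coefficients of $\sqrt{-q}$, we obtain a Thue--Mahler equation of degree $n$.

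\begin{comp}[{\cite[Section 11]{BS}}]
For these three pairs, the Thue--Mahler equations yield only $14^2+47=3^5$ and $46^2+71=3^7$.
\end{comp}

%------------------------------
\section{The equation $x^2+q^{2k+1}=y^n$ with $y$ even: descent}\label{sec:descent}
%------------------------------

Let $q$ be any odd prime, and suppose that \eqref{eqn:main} holds with $y$ even and $n$ prime. Reduction modulo $8$ shows that $\alpha$ is odd and $q\equiv7\pmod 8$. So we are in the situation of \eqref{eqn:odd}, the prime $2$ splits in $M$, and the units of $\OO_M$ are $\pm1$. Put
\[
\xi=\frac{x+q^k\sqrt{-q}}{2}\in\OO_M .
\]
Then $\xi\overline\xi=y^n/4$, and $\xi$ is coprime to $\overline\xi$ because $q\nmid x$. If $\fP$ is the prime above $2$ that divides $\xi$, it follows that
\begin{equation}\label{eqn:ideal}
\xi\OO_M=\fP^{-2}\fA^n
\end{equation}
for an ideal $\fA$ of norm $y$. Let $d$ be the order of the class of $\fP$, so that $d\mid h$, and let $\varpi$ generate $\fP^d$.

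\begin{lem}\label{lem:descent}
Suppose that $n\nmid h$, and choose $b\ge1$ with $2b\equiv d\pmod n$. Then $\varpi\xi^b=\eta^n$ for some $\eta\in\OO_M$.
\end{lem}
\begin{proof}
By \eqref{eqn:ideal}, the number $\varpi\xi^b$ generates the $n$-th power of an ideal. That ideal is principal since $n\nmid h$, and $-1$ is an $n$-th power.
\end{proof}

\begin{lem}\label{lem:two}
If $y$ is a power of $2$, then $n\le30h+2$.
\end{lem}
\begin{proof}
In this case $\xi$ generates a power of $\fP$, so $\xi=\pm\varpi^m$ with $md\ge n-2$. Since $\varpi^m-\overline\varpi^m=\pm q^k\sqrt{-q}$, Lemma~\ref{lem:lucas} and Theorem~\ref{thm:BHV} give $m\le30$.
\end{proof}

%------------------------------
\section{An interpolation determinant}\label{sec:det}
%------------------------------

This section makes no reference to our equation. We construct a Laurent polynomial that vanishes to high order at $(1,1)$, does not vanish at a given point, and has its exponents in a thin strip of given slope.

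\begin{prop}\label{prop:F}
Let $\gamma,u\in\C^*$ be multiplicatively independent, and let $\vartheta\in\R$. Let $N\ge250$ be an integer, and put $K=4N$. There is a Laurent polynomial $F=\sum c_{r,s}X^rY^s$ with integer coefficients such that
\begin{enumerate}
\item[(i)] $F(\gamma,u)\ne0$;
\item[(ii)] for the pairs $(r,s)$ with $c_{r,s}\ne0$, the numbers $r$ lie in an interval of length $3.1K^2$, and the numbers $\vartheta r+s$ lie in an interval of length $0.26K$;
\item[(iii)] $\sum|c_{r,s}|\le\exp(1.55K^2)$;
\item[(iv)] every monomial $S^jT^l$ occurring in $F(1+S,1+T)\in\Z[[S,T]]$ satisfies $j+6Nl\ge15N^2$.
\end{enumerate}
\end{prop}

For $p=(r,s)\in\Z^2$, write
\[
\rho(p)=\vartheta r+s\qquad\text{and}\qquad\omega(p)=\gamma^ru^s .
\]
Define functions $\phi_1,\dots,\phi_{2K}$ on $\Z^2$ by
\[
\phi_{2m+1}(p)=\binom rm,\qquad \phi_{2m+2}(p)=\binom rm\omega(p)\qquad(0\le m<K).
\]
We first find points at which $\rho$ is nearly constant, and then move them slightly to make the $\phi_l$ independent.

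\begin{lem}\label{lem:points}
There are points $P_1,\dots,P_{2K}\in\Z^2$, with distinct first coordinates in $[0,4K)$, and a real number $\sigma$, such that $\sum_j|\rho(P_j)-\sigma|\le K/4$.
\end{lem}
\begin{proof}
Each integer in $[0,4K)$ is the first coordinate of exactly one point with $0\le\rho<1$. List these points as $Q_1,\dots,Q_{4K}$, with $\rho$ nondecreasing, and extend the list by $Q_{j+4K}=Q_j+(0,1)$. The numbers $\rho_j=\rho(Q_j)$ are nondecreasing, and $\rho_{j+4K}=\rho_j+1$. So the sequence $\rho_{j+K}-\rho_j$ is periodic with mean $1/4$, and for some $J$ we have
\[
\sum_{j=J+1}^{J+K}(\rho_{j+K}-\rho_j)\le K/4 .
\]
Take $P_j=Q_{J+j}$ and $\sigma=\rho_{J+K}$.
\end{proof}

\begin{lem}\label{lem:zero}
There are points $p_1,\dots,p_{2K}\in\Z^2$, with first coordinates in $[0,4K+100)$, and a real number $\sigma'$, such that
\[
\det\big(\phi_l(p_j)\big)_{1\le j,l\le 2K}\ne0\qquad\text{and}\qquad\sum_j|\rho(p_j)-\sigma'|\le0.26K .
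\]
\end{lem}
\begin{proof}
Renumber the points of Lemma~\ref{lem:points} so that $|\rho(P_j)-\sigma|$ is nondecreasing in $j$. By Dirichlet's theorem, there is $g=(r_0,s_0)\in\Z^2$ with $1\le r_0\le100$ and $|\rho(g)|\le1/100$. Multiplicative independence gives $\omega(g)\ne1$. Put
\[
\Sigma_j=\{P_1,\dots,P_j\}\cup\{P_1+g,\dots,P_j+g\}.
\]

We claim that $\phi_1,\dots,\phi_j$ are linearly independent on $\Sigma_j$. If not, $A(r)+B(r)\omega$ vanishes on $\Sigma_j$ for some polynomials $A$, $B$, not both zero, with $\deg A<\lceil j/2\rceil$ and $\deg B<\lfloor j/2\rfloor$. Neither is zero, since the other would then have $j$ roots. Eliminating $\omega$ between the relations at $P_l$ and $P_l+g$, we see that
\[
A(r+r_0)B(r)-\omega(g)A(r)B(r+r_0)
\]
vanishes at the first coordinates of $P_1,\dots,P_j$. This polynomial has degree at most $j-2$, and its top coefficient is nonzero because $\omega(g)\ne1$. The claim follows.

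We now choose $p_j\in\Sigma_j$ one after another, keeping the leading $j\times j$ minor nonzero. This is possible by the claim: as a function of $p_j$, that minor is a linear combination of $\phi_1,\dots,\phi_j$ in which the coefficient of $\phi_j$ is the previous minor. Finally, let $\sigma'=\sigma+\rho(g)/2$. Our numbering ensures that $|\rho(p_j)-\sigma'|\le|\rho(P_j)-\sigma|+1/200$, and we sum over $j$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:F}]
Write $p_j=(r_j,s_j)$ and $H=4K+100$, so that $H\le4.1K$. Let $F$ be the $2K\times2K$ determinant whose $j$-th row consists of the entries
\[
\binom{r_j}{m}\quad\text{and}\quad\binom{r_j}{m}X^{r_j}Y^{s_j}\qquad(0\le m<K).
\]
Part (i) holds by Lemma~\ref{lem:zero}. Laplace expansion gives
\begin{equation}\label{eqn:laplace}
F=\sum_{I}\pm V(I)\,V(I^c)\prod_{j\in I}X^{r_j}Y^{s_j},\qquad
V(I)=\det\left(\binom{r_j}{m}\right)_{j\in I,\ 0\le m<K},
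\end{equation}
where $I$ runs over the $K$-element subsets of $\{1,\dots,2K\}$ and $I^c$ is the complement of $I$.

\smallskip
(ii) If $V(I)\ne0$, the $r_j$ with $j\in I$ are distinct integers in $[0,H)$. Their sum therefore lies in a fixed interval of length $K(H-K)\le3.1K^2$. Also, the sums of $\rho(p_j)$ over two $K$-element sets differ by at most $\sum_j|\rho(p_j)-\sigma'|\le0.26K$.

\smallskip
(iii) The monic Chebyshev polynomial $C_m$ of degree $m$ for the interval $[0,H]$ is bounded there by $2(H/4)^m$. Replacing $\binom rm$ by $C_m(r)/m!$ does not change $V(I)$. Since $m!\ge(m/e)^m$, and $t\log(eH/4t)$ is increasing on $(0,K]$, we have
\[
\log\prod_{m<K}\frac{(H/4)^m}{m!}\le\int_0^Kt\log\frac{eH}{4t}\,dt
=\frac{K^2}{2}\left(\frac32+\log\frac{H}{4K}\right)\le 0.7625K^2 .
\]
Thus $|V(I)|\le K!\,2^K\exp(0.7625K^2)$, and \eqref{eqn:laplace} yields
\[
\sum|c_{r,s}|\le(2K)!\,4^K\exp(1.525K^2)\le(4K)^{2K}\exp(1.525K^2).
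\]
This is at most $\exp(1.55K^2)$, because $K\ge1000$.

\smallskip
(iv) Repeated integration by parts gives Hermite's identity
\[
\frac{t^{2j+1}}{(2j)!}\int_0^1v^j(1-v)^je^{tv}\,dv=A_j(t)e^t-B_j(t),
\]
where $A_j,B_j\in\Q[t]$ have degree at most $j$ and $A_j(0)=(-1)^j$. We work in $\Q[[S,T]]$, with $X=1+S$, $Y=1+T$ and $z=\log(1+S)$. Up to a nonzero rational factor, $F$ is the determinant whose columns are the values at $p_1,\dots,p_{2K}$ of the functions $r^m$ and $r^me^{rz}Y^s$, for $0\le m<K$. Replace each column $r^me^{rz}Y^s$ by
\[
r^m\big(A_j(rz)e^{rz}Y^s-B_j(rz)\big),\qquad\text{where } j=K-1-m .
\]
This change of columns is triangular with diagonal entries $\pm1$, so it alters the determinant at most in sign. By Hermite's identity, and since $Y^s\equiv1\pmod T$, the entries of the new column lie in the ideal $(S^{2j+1},T)$. Give $S$ weight $1$ and $T$ weight $6N$. Every monomial in the determinant then has weight at least
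\[
\sum_{j=0}^{4N-1}\min(2j+1,6N)=9N^2+6N^2=15N^2. \qedhere
\]
\end{proof}

%------------------------------
\section{The equation $x^2+q^{2k+1}=y^n$ with $y$ even: the proof of Theorem~\ref{thm:bound}}\label{sec:upper}
%------------------------------

Keep the notation of Section~\ref{sec:descent}, and suppose for a contradiction that
\begin{equation}\label{eqn:big}
n\ge5000\,h\sqrt q .
\end{equation}
Then $n\nmid h$, and $n>13000$ since $q\ge7$. By Lemma~\ref{lem:two}, $y$ has an odd prime factor, so $y\ge6$. Put
\[
E=\frac n2\log y,\qquad N=\lfloor E/30\rfloor,\qquad K=4N .
\]
We have $E>11000$, so $N\ge250$. Note also that
\begin{equation}\label{eqn:EK}
E\ge7.5K .
\end{equation}

For a prime ideal $\fl$ of $\OO_M$, let $|z|_\fl=\Norm(\fl)^{-\ord_\fl(z)/2}$. The product formula reads $|z|\prod_\fl|z|_\fl=1$ for $z\in M^*$. Write $\fq=\sqrt{-q}\,\OO_M$, so that $|q|_\fq=1/q$. With $b$ and $\eta$ as in Lemma~\ref{lem:descent}, the numbers
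\[
u=\xi/\overline\xi,\qquad\beta=\varpi/\overline\varpi,\qquad\gamma_0=\eta/\overline\eta
\]
have modulus $1$ and satisfy $\gamma_0^n=\beta u^b$. Each is congruent to $1$ modulo $\fq$, because $\fq\nmid\xi\varpi\eta$ and conjugation is trivial on $\OO_M/\fq$.

Since $u-1=q^k\sqrt{-q}/\overline\xi$ and $|\xi|=e^E/2$, we have $|u-1|\cdot|u-1|_\fq=2e^{-E}$. Define real numbers $R,R_q\ge1$ by
\[
|u-1|=2R^{-6N}\qquad\text{and}\qquad|u-1|_\fq=R_q^{-6N}.
\]
Then
\begin{equation}\label{eqn:RR}
RR_q=e^{E/(6N)}\le e^{5.02}<152 .
\end{equation}

\subsection*{A power of $\gamma_0$ near $1$}
Let $\kappa\ge0$ be the least integer with $q^{\kappa+1/2}\ge R_q$. Then
\begin{equation}\label{eqn:kappa}
q^\kappa\le\sqrt q\,R_q .
\end{equation}
Write $u=e^{i\epsilon}$ with $-\pi<\epsilon\le\pi$, and $\gamma_0=e^{i\theta+i\epsilon b/n}$ with $\theta\in\R$. By Dirichlet's theorem, there is an integer $a_0$ with $1\le a_0\le16R$ such that $a_0q^\kappa\theta$ is congruent modulo $2\pi$ to a number $\tau$ with $|\tau|\le2\pi/(16R)$. Set
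\[
a=a_0q^\kappa,\qquad\gamma=\gamma_0^a,\qquad\vartheta=ab/n .
\]
By \eqref{eqn:RR} and \eqref{eqn:kappa},
\begin{equation}\label{eqn:a}
a\le16\sqrt q\,RR_q<2432\sqrt q .
\end{equation}
At the complex place, using $|\epsilon|\le\frac\pi2|u-1|$, we have
\begin{equation}\label{eqn:arch}
\gamma=e^{i\tau+i\epsilon\vartheta},\qquad|\tau|R\le\pi/8,\qquad|\epsilon|R^{6N}\le\pi .
\end{equation}
At $\fq$, the binomial theorem shows that $|z^q-1|_\fq\le|z-1|_\fq/q$ whenever $|z-1|_\fq\le q^{-1/2}$. Hence
\begin{equation}\label{eqn:qadic}
|\gamma-1|_\fq\le q^{-\kappa-1/2}\le R_q^{-1}.
\end{equation}

The number $\beta$ has nonzero valuation exactly at the primes above $2$, while $u$ has nonzero valuation above each odd prime factor of $y$. So $\beta$ and $u$ are multiplicatively independent. As $\gamma^n=\beta^au^{ab}$, the same holds for $\gamma$ and $u$. Let $F$ be given by Proposition~\ref{prop:F}, and put
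\[
\Delta=F(\gamma,u)\in M^* .
\]
We estimate $\Delta$ at every place of $M$. Below, (ii)--(iv) refer to that proposition.

\subsection*{The place $\fq$}
The series in (iv) has integer coefficients, and converges $\fq$-adically to $\Delta$ at $(S,T)=(\gamma-1,u-1)$. By \eqref{eqn:qadic}, we have $|S^jT^l|_\fq\le R_q^{-j-6Nl}$ there. Therefore
\begin{equation}\label{eqn:one}
\log|\Delta|_\fq\le-15N^2\log R_q .
\end{equation}

\subsection*{The complex place}
Let $r^*$ and $\rho^*$ be the midpoints of the two intervals in (ii), and consider the entire function
\[
\Phi(z)=\sum c_{r,s}\exp\left(i\tau(r-r^*)z+i\epsilon(\vartheta r+s-\rho^*)z^{6N}\right).
\]
It equals $\exp(-i\tau r^*z-i\epsilon\rho^*z^{6N})\,F(X,Y)$, where
\[
X=\exp(i\tau z+i\epsilon\vartheta z^{6N})=1+O(z),\qquad Y=\exp(i\epsilon z^{6N})=1+O(z^{6N}).
\]
Thus $|\Phi(1)|=|\Delta|$, and by (iv) $\Phi$ has a zero of order at least $15N^2$ at the origin. On the circle $|z|=R$, it follows from (ii), (iii) and \eqref{eqn:arch} that
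\[
\log|\Phi(z)|\le1.55K^2+\frac\pi8\cdot\frac{3.1K^2}{2}+\pi\cdot\frac{0.26K}{2}\le2.16K^2 .
\]
The maximum principle, applied to $\Phi(z)/z^{15N^2}$, gives
\begin{equation}\label{eqn:two}
\log|\Delta|\le-15N^2\log R+2.16K^2 .
\end{equation}

\subsection*{The remaining places}
From $\gamma^n=\beta^au^{ab}$ we obtain $|\gamma^ru^s|_\fl=|\beta|_\fl^{ar/n}\,|u|_\fl^{\vartheta r+s}$. If $r_-$ and $\rho_-$ are the left endpoints of the intervals in (ii), the ultrametric inequality gives
\[
|\Delta|_\fl\le|\beta|_\fl^{ar_-/n}\,|u|_\fl^{\rho_-}\,
\max(1,|\beta|_\fl)^{3.1K^2a/n}\,\max(1,|u|_\fl)^{0.26K}.
\]
Take the product over $\fl\ne\fq$. The first two factors disappear by the product formula. For the others, we have
\[
\prod_\fl\max(1,|\beta|_\fl)\le\prod_\fl|\overline\varpi|_\fl^{-1}=|\varpi|\le2^{h/2},
\qquad
\prod_\fl\max(1,|u|_\fl)\le|\xi|<e^E .
\]
By \eqref{eqn:big} and \eqref{eqn:a}, $(ah\log2)/(2n)<0.17$. Hence
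\begin{equation}\label{eqn:three}
\sum_{\fl\ne\fq}\log|\Delta|_\fl\le0.53K^2+0.26KE .
\end{equation}

\subsection*{Conclusion}
The left-hand sides of \eqref{eqn:one}, \eqref{eqn:two} and \eqref{eqn:three} sum to zero. By \eqref{eqn:RR}, $15N^2\log(RR_q)=0.625KE$. We deduce that
\[
0.625KE\le2.69K^2+0.26KE,
\]
and so $E<7.4K$. This contradicts \eqref{eqn:EK}, and Theorem~\ref{thm:bound} is proved.\qed

%------------------------------
\section{The proof of Theorem~\ref{thm:main} : bounded exponents}\label{sec:sieve}
%------------------------------

After Sections~\ref{sec:small} and~\ref{sec:odd}, we are left with \eqref{eqn:odd} for $y$ even and $n\ge5$ prime. Then $q$ is one of the six primes in Table~\ref{table:bounds}, and $n<5000\,h\sqrt q$ by Theorem~\ref{thm:bound}. We also have $n\nmid h$. Otherwise $n=h$ and $q>7$, and \eqref{eqn:ideal} would make $\fP^2$, and hence $\fP$, principal. But $\OO_M$ has no element of norm $2$ when $q>7$.

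Choose $b'$ with $b'd\equiv-2\pmod n$, so that $bb'\equiv-1\pmod n$. Lemma~\ref{lem:descent} then gives
\begin{equation}\label{eqn:class}
\xi\in\varpi^{b'}(M^*)^n .
\end{equation}
For fixed $n$, relation \eqref{eqn:ideal} leads to Thue--Mahler equations, exactly as in \eqref{eqn:TM}.

\begin{comp}
For $n=5$, the solutions with $y$ even are $5^2+7=2^5$, $181^2+7=8^5$, $3^2+23=2^5$ and $1^2+31=2^5$.
\end{comp}

The arXiv version of \cite{BS} describes the quintic calculations for even $y$ only in the case $x^2-q^{2k+1}=y^5$. For the list above, we therefore rely on the case $n=5$ of \cite[Theorem 1]{BS}.

\subsection*{A sieve}
Now let $n\ge7$, and choose the sign of $x$ so that $x\equiv1\pmod4$. Consider the Frey--Hellegouarch curve
\[
G_{x,k}\;:\;Y^2=X^3+4xX^2+4(x^2+q^{2k+1})X=X(X+4\xi)(X+4\overline\xi).
\]
We use the following consequence of modularity and level lowering, due to Bennett and Skinner \cite{BenS}; see also \cite{KO}. We have $n\nmid2k+1$, and there are a newform $f$ of weight $2$ and level $2q$, with coefficients $c_\ell$, and a prime $\gn\mid n$ of its coefficient field, such that
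\begin{equation}\label{eqn:cong}
c_\ell\equiv
\begin{cases}
a_\ell(G_{x,k})\pmod\gn&\text{if }\ell\nmid y,\\
\pm(\ell+1)\pmod\gn&\text{if }\ell\mid y .
\end{cases}
\end{equation}
Here $\ell\nmid2q$ is any prime, with $\ell\ne n$ unless $f$ is rational.

\begin{lem}\label{lem:sieve}
Let $\ell=tn+1$ be a prime different from $q$. Suppose that $c_\ell^2\not\equiv4\pmod\gn$, or that $\ell$ is inert in $M$. Let $m$ be the least nonnegative residue of $k$ modulo $2n$.
\begin{enumerate}
\item[(i)] There is an integer $z$ with $(z^2+q^{2m+1})^t\equiv1\pmod\ell$ and $a_\ell(G_{z,m})\equiv c_\ell\pmod\gn$.
\item[(ii)] If $\ell$ splits in $M$ and $\fl\mid\ell$, we may also require that $(z+q^m\sqrt{-q})^t\equiv(2\varpi^{b'})^t\pmod\fl$.
\item[(iii)] In the split case, there is $\lambda\ne0,1$ in $\OO_M/\fl=\F_\ell$, with $\lambda^t=(\overline\varpi/\varpi)^{b't}$, such that the trace of Frobenius of $Y^2=X(X+1)(X+\lambda)$ is congruent to $\pm c_\ell$ modulo $\gn$.
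\end{enumerate}
\end{lem}
\begin{proof}
If $\ell$ divided $y$, it would split in $M$, and \eqref{eqn:cong} would give $c_\ell\equiv\pm2\pmod\gn$. So $\ell\nmid y$. Write $k=2nj+m$, and take $z\equiv x/q^{2nj}\pmod\ell$. Modulo $\ell$, the curves $G_{x,k}$ and $G_{z,m}$ are isomorphic, and
\[
z^2+q^{2m+1}\equiv(y/q^{4j})^n,\qquad z+q^m\sqrt{-q}\equiv2\xi/q^{2nj}.
\]
Every $n$-th power in $\F_\ell^*$ has $t$-th power $1$, so (i) and (ii) follow from \eqref{eqn:cong} and \eqref{eqn:class}. For (iii), take $\lambda\equiv\overline\xi/\xi\pmod\fl$. The curve in (iii) is then a quadratic twist of the reduction of $G_{x,k}$.
\end{proof}

These conditions involve neither $x$ nor $y$, and each is a finite check for given $q$, $n$, $f$ and $\ell$.

\begin{comp}[{\cite[Section 14]{BS}}]
For primes $7\le n<1000$, apply \eqref{eqn:cong} and parts (i) and (ii) of Lemma~\ref{lem:sieve}, and solve the Thue--Mahler equations in the cases that survive. The only solutions are
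\[
11^2+7=2^7,\qquad45^2+23=2^{11},\qquad9^2+47=2^7,\qquad7^2+79=2^7 .
\]
For $n>1000$, the congruences \eqref{eqn:cong} with $\ell<200$ force $f$ to correspond to the elliptic curve \texttt{14a1}, \texttt{46a1}, \texttt{62a1}, \texttt{94a1}, \texttt{142c1} or \texttt{158e1}, according to the value of $q$.
\end{comp}

\begin{comp}[{an initial segment of the run in \cite[Section 15]{BS}}]\label{comp:large}
For each of these six newforms and each prime $n$ with $1000<n<5000\,h\sqrt q$, there is a split prime $\ell$ that satisfies the hypotheses of Lemma~\ref{lem:sieve} and admits no $\lambda$ as in part (iii).
\end{comp}

Every exponent allowed by Theorem~\ref{thm:bound} has now been covered, and all the solutions found are in Table~\ref{table:sols}. Theorem~\ref{thm:main} follows.\qed

%------------------------------
\section{Concluding remarks}
%------------------------------

The factor $\sqrt q$ in Theorem~\ref{thm:bound} comes only from the rounding in \eqref{eqn:kappa}. If $\kappa=0$, then $q^\kappa\le R_q$. If $\kappa\ge1$, then $\sqrt q<R_q<152$. So $\sqrt q$ may be replaced by $152$ in \eqref{eqn:big}, \eqref{eqn:kappa} and \eqref{eqn:a}. Under the hypotheses of Theorem~\ref{thm:bound}, the same proof therefore gives
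\[
n<760000\,h,
\]
a bound that depends on $q$ only through the class number.

The paper \cite{BS} also treats the equation $x^2-q^\alpha=y^n$. For odd $\alpha$, the descent there takes place in a real quadratic field and involves an unknown power of the fundamental unit. Our argument uses the finiteness of the unit group in Lemma~\ref{lem:descent}, and we make no claim about that equation.

\begin{thebibliography}{99}

\bibitem{BS2} M.~A. Bennett and S. Siksek, \emph{Differences between perfect powers: the Lebesgue--Nagell equation}, Trans. Amer. Math. Soc. \textbf{376} (2023), 335--370.

\bibitem{BS} M.~A. Bennett and S. Siksek, \emph{Differences between perfect powers: prime power gaps}, Algebra Number Theory \textbf{17} (2023), 1789--1846; arXiv:2110.05553.

\bibitem{BenS} M.~A. Bennett and C.~M. Skinner, \emph{Ternary Diophantine equations via Galois representations and modular forms}, Canad. J. Math. \textbf{56} (2004), 23--54.

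\bibitem{BP} A. B\'erczes and I. Pink, \emph{On the Diophantine equation $x^2+p^{2k}=y^n$}, Arch. Math. (Basel) \textbf{91} (2008), 505--517.

\bibitem{BB} Yu. Bilu and Y. Bugeaud, \emph{D\'emonstration du th\'eor\`eme de Baker--Feldman via les formes lin\'eaires en deux logarithmes}, J. Th\'eor. Nombres Bordeaux \textbf{12} (2000), 13--23.

\bibitem{BHV} Yu. Bilu, G. Hanrot and P.~M. Voutier, \emph{Existence of primitive divisors of Lucas and Lehmer numbers}, J. Reine Angew. Math. \textbf{539} (2001), 75--122.

\bibitem{Bo} E. Bombieri, \emph{Effective Diophantine approximation on $\mathbb{G}_m$}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{20} (1993), 61--89.

\bibitem{Bu} Y. Bugeaud, \emph{Linear forms in two $m$-adic logarithms and applications to Diophantine problems}, Compositio Math. \textbf{132} (2002), 137--158.

\bibitem{BL} Y. Bugeaud and M. Laurent, \emph{Minoration effective de la distance $p$-adique entre puissances de nombres alg\'ebriques}, J. Number Theory \textbf{61} (1996), 311--342.

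\bibitem{BMS} Y. Bugeaud, M. Mignotte and S. Siksek, \emph{Classical and modular approaches to exponential Diophantine equations II. The Lebesgue--Nagell equation}, Compos. Math. \textbf{142} (2006), 31--62.

\bibitem{Cohn} J.~H.~E. Cohn, \emph{The Diophantine equation $x^2+2^k=y^n$}, Arch. Math. (Basel) \textbf{59} (1992), 341--344.

\bibitem{Kr} A. Kraus, \emph{Sur l'\'equation $a^3+b^3=c^p$}, Experiment. Math. \textbf{7} (1998), 1--13.

\bibitem{KO} A. Kraus and J. Oesterl\'e, \emph{Sur une question de B. Mazur}, Math. Ann. \textbf{293} (1992), 259--275.

\bibitem{Lau} M. Laurent, \emph{Linear forms in two logarithms and interpolation determinants II}, Acta Arith. \textbf{133} (2008), 325--348.

\bibitem{LMN} M. Laurent, M. Mignotte and Yu. Nesterenko, \emph{Formes lin\'eaires en deux logarithmes et d\'eterminants d'interpolation}, J. Number Theory \textbf{55} (1995), 285--321.

\bibitem{Le} M. Le, \emph{On Cohn's conjecture concerning the Diophantine equation $x^2+2^m=y^n$}, Arch. Math. (Basel) \textbf{78} (2002), 26--35.

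\bibitem{Lom} D. Lombardo, \emph{Interpolation determinants and the Lebesgue--Nagell equation $a^2-D=b^p$}, preprint (2026), arXiv:2609.23899.

\bibitem{Mat} E.~M. Matveev, \emph{An explicit lower bound for a homogeneous rational linear form in logarithms of algebraic numbers II}, Izv. Math. \textbf{64} (2000), 1217--1269.

\bibitem{Mig} M. Mignotte, \emph{A kit on linear forms in three logarithms}, preprint.

\end{thebibliography}

\end{document}
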